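# Subensemble acceptance method beyond the saddle point: convergent corrections to cumulants from exact conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subensemble acceptance method 3.0 (SAM-3.0) converts joint grand-canonical cumulants into canonical ones through a saddle point, which is controlled only for a large system in a single phase. We show that it is the linear member of a hierarchy of algebraic mappings with the same kind of input. The shift of the chemical potential is replaced by a polynomial in the conserved charges, and each cumulant follows from a linear system. We prove geometric convergence to the exact result for any finite system and any shape of the charge distribution, with error bounds computable from the input. In a single phase of volume $V$, degree $M$ gives the absolute error $O(V^{-\lfloor M/2\rfloor})$ for cumulants of every order. At a mean-field critical point, and on either peak of a bimodal distribution, the error is $O(V^{(3-M)/4})$ for odd $M\ge3$. Under finite-size scaling assumptions, convergence at a non-classical critical point is uniform in the volume. In the critical Curie–Weiss lattice gas, SAM-3.0 gives the fourth cumulant in half the volume the wrong sign, with or without its finite-size correction. Degree four is exact there at every volume and temperature.

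## 1 Introduction

Proton number cumulants are a central tool in the search for the QCD critical point [1, 2]. Theory usually supplies them in the grand-canonical ensemble (GCE), whereas the total baryon number, electric charge and strangeness of a collision are fixed. A comparison with data needs a mapping between the two ensembles.

For variances in large systems this mapping goes back to Lebowitz, Percus and Verlet [3]. Exact higher cumulants are known for ideal gases [4, 5], and Gram–Charlier series give finite-volume corrections about the Gaussian limit [6]. The subensemble acceptance method extended the treatment to an arbitrary equation of state [7], to next-to-leading order (NLO) in the volume [8], and to non-uniform systems [9]. Its most general form is SAM-3.0, due to Poberezhniuk, Kuznietsov, Pihan and Vovchenko [10]. It covers any observables and any number of charges through NLO, and has been used to extract baryon susceptibilities from data [11].

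The saddle point behind SAM-3.0 requires small standardized cumulants of the total charge. Reference [10] identifies small systems and phase coexistence as regimes where this fails, and leaves a uniform or non-Gaussian treatment open. Further terms of the same expansion do not help, because its parameter is then of order one. For example, the standardized kurtosis tends to $-2$ at equal-weight coexistence [12].

Here we give such a treatment. The saddle-point equation states that a reweighting of the ensemble preserves the mean charge. We require it to preserve the first $M$ moments of the charge, and optionally follow it by a projection of degree $N\ge M$. The case $M=N=1$ is SAM-3.0. The error of the general mapping is governed by how well the canonical cumulants can be approximated by polynomials in the charge, so the charge distribution need not be nearly Gaussian.

Several ingredients have precedents. Polynomial fits in the particle number give approximate projections of averages in nuclear theory [13, 14]. The closest work we know is that of Kosov, Gelin and Vdovin [15], who obtain canonical averages from grand-canonical ones by such an expansion. Our formula for the mean and our $M=0$ mappings are of this type. Nonlinear functions of a conserved quantity in the exponent define generalized ensembles [16, 17], and reweighting to match moments is known in statistics as calibration [18]. The relation between Bell polynomials and conditional cumulants is also standard [19]. What is new here is the recursion for cumulants, which contains SAM-3.0 and reaches a given order in $1/V$ at a degree independent of the cumulant order, together with the error theorems.

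Section 2 constructs the mapping, and Section 3 extends it to several observables and charges. Section 4 establishes its accuracy. Section 5 treats solvable cases and Section 6 concludes. Two appendices contain the longer estimates.

## 2 Formalism

### 2.1 Setup

Let $X$ be the observable, $B$ the integer-valued total charge and $B_0$ its prescribed value. Set $b=B-B_0$. Brackets denote GCE averages, and $\|F\|_p=\langle|F|^p\rangle^{1/p}$. We write $P(B)$ for the charge distribution and assume $P_0\equiv P(B_0)>0$. As in Ref. [10], the generating function

$$G_{\rm gce}(t,\lambda)=\ln\langle e^{tX+\lambda B}\rangle$$

is finite near the origin, and its Taylor coefficients $\kappa^{XB}_{nm}$ are the input. We denote by $\kappa_n(B)$ the $n$th cumulant of $X$ at fixed $B$. The goal is $\kappa_n(B_0)$.

Let $\mathcal P_N$ be the space of polynomials in $B$ of degree at most $N$, viewed as functions on the support of $P$. Let $\Pi_N$ be the orthogonal projection onto it, that is, the least-squares fit. For an orthonormal basis $p_j$ of $\mathcal P_N$,

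$$(\Pi_NF)(B_0)=\langle D_NF\rangle,\qquad D_N(B)=\sum_jp_j(B)\,p_j(B_0).\tag{2.1}$$

When the matrix $H_{ij}=\langle b^{i+j}\rangle$, $0\le i,j\le N$, is invertible, $D_N=\sum_j(H^{-1})_{0j}b^j$.

The exact canonical average of $F$ is $\langle D_\infty F\rangle$, where $D_\infty=\delta_{B,B_0}/P_0$. Since $D_N=\Pi_ND_\infty$,

$$\Lambda_N\equiv\|D_N\|_2=\max_{0\ne q\in\mathcal P_N}\frac{|q(B_0)|}{\|q\|_2}\le P_0^{-1/2}.\tag{2.2}$$

### 2.2 Polynomial chemical potential

For $\langle B\rangle=B_0$, SAM-3.0 approximates the canonical generating function by

$$G(t)=G_{\rm gce}(t,\lambda(t))-\lambda(t)B_0,\qquad\partial_\lambda G_{\rm gce}(t,\lambda(t))=B_0.\tag{2.3}$$

These equations say that the weight $e^{tX-G(t)+\lambda(t)b}$ preserves the normalization and the mean of $B$. The weight $e^{tX}/\langle e^{tX}|B\rangle$, built from the exact canonical generating function, preserves the whole of $P(B)$.

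To interpolate between the two, we introduce the formal series

$$\Phi(t,B)=\sum_{k\ge1}c_k(B)\frac{t^k}{k!},\qquad c_k\in\mathcal P_M,$$

and impose

$$\langle q(B)\,e^{tX-\Phi(t,B)}\rangle=\langle q(B)\rangle\qquad\text{for all }q\in\mathcal P_M.\tag{2.4}$$

For $M=1$, writing $\Phi=G(t)-\lambda(t)b$ turns Eq. (2.4) into Eq. (2.3). In general we do not need $\langle B\rangle=B_0$.

### 2.3 Iterative solution for the canonical cumulants

Expand $e^{tX-\Phi}=\sum_kW_kt^k/k!$, with $W_0=1$. Equation (2.4) means $\Pi_MW_k=0$ for $k\ge1$. Differentiating the exponential in $t$ gives its unique solution:

$$U_k=XW_{k-1}-\sum_{j=1}^{k-1}\binom{k-1}{j-1}c_jW_{k-j},\qquad c_k=\Pi_MU_k,\qquad W_k=U_k-c_k.\tag{2.5}$$

Every step is a linear system with the same matrix. With $\tilde X=X-c_1$, the first four steps are

$$\begin{aligned}c_1&=\Pi_MX,& c_3&=\Pi_M\big(\tilde X^3-3c_2\tilde X\big),\\ c_2&=\Pi_M\tilde X^2,& c_4&=\Pi_M\big(\tilde X^4-6c_2\tilde X^2+3c_2^2-4c_3\tilde X\big).\end{aligned}$$

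Let $Y_n$ be the complete Bell polynomials, which express moments through cumulants. Let $L_n$ be the inverse polynomials, which express cumulants through moments. For $N\ge M\ge0$ we define the mapping

$$\boxed{\ \kappa_n^{[M,N]}=c_n(B_0)+L_n(w_1,\dots,w_n),\qquad w_k=\langle D_NW_k\rangle.\ }\tag{2.6}$$

For $N=M$ all $w_k$ vanish, and $\kappa^{[M,M]}_n=c_n(B_0)$. In particular, $\kappa_n^{[1,1]}$ is the SAM-3.0 result for every $n$ when $\langle B\rangle=B_0$.

For $M=0$ the function $\Phi$ does not depend on $B$ and cancels, leaving $L_n(\langle D_NX\rangle,\dots,\langle D_NX^n\rangle)$. In all cases Eq. (2.6) is a rational function of GCE cumulants of order at most $n$ in $X$ and at most $\max(nM+N,2N)$ in $B$.

### 2.4 Exact remainder

Define the residuals $e_k(B)=\kappa_k(B)-c_k(B)$. At fixed $B$, the average of $e^{tX-\Phi}$ is $\exp\sum_ke_kt^k/k!$. Therefore

$$\omega_k(B)\equiv\langle W_k|B\rangle=e_k+Q_k,\qquad Q_k\equiv Y_k(e_1,\dots,e_{k-1},0).\tag{2.7}$$

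Here $Q_1=0$, and every monomial of $Q_k$ contains at least two residuals. Inverting Eq. (2.7) and using $\Pi_M\omega_k=\Pi_MW_k=0$ gives two exact relations:

$$\kappa_n(B_0)=c_n(B_0)+L_n\big(\omega_1(B_0),\dots,\omega_n(B_0)\big),\tag{2.8}$$

$$c_k=\Pi_M(\kappa_k+Q_k).\tag{2.9}$$

Induction in Eq. (2.9) shows that *the mapping is exact whenever $\kappa_1(B),\dots,\kappa_n(B)$ belong to $\mathcal P_M$, for any $P(B)$.*

This is the advantage of placing the polynomial in the exponent. For $X=b^2/V$, for instance, degree $M=2$ is exact for all $n$. A direct fit of the $n$th moment needs degree $2n$.

## 3 Multiple observables and conserved charges

For $s$ charges, take $B\in\mathbb Z^s$ and let $\mathcal P_N$ consist of the polynomials of total degree at most $N$. Section 2 then holds unchanged, with $\lambda$ a vector and $H$ indexed by monomials. We write $K$ for the GCE covariance matrix of $B$.

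For several observables, replace $tX$ by $\mathbf t\cdot\mathbf X$ and label $c$ and $W$ by multi-indices. Let $\mathbf 1_i$ be the $i$th unit multi-index. The recursion becomes

$$W_{\mathbf n+\mathbf 1_i}=X_iW_{\mathbf n}-\sum_{\mathbf p\le\mathbf n}\binom{\mathbf n}{\mathbf p}c_{\mathbf p+\mathbf 1_i}W_{\mathbf n-\mathbf p},\qquad\Pi_MW_{\mathbf n+\mathbf 1_i}=0.$$

Setting $\mathbf t=t\mathbf u$ recovers Eq. (2.5) for the single observable $\mathbf u\cdot\mathbf X$. Joint cumulants and their errors therefore follow by polarization. Below we take one observable and, unless stated otherwise, arbitrary $s$.

## 4 Accuracy of the mapping

### 4.1 Systems of arbitrary size

**Theorem 1.** *Choose $a>0$ with $\langle e^{2a|b|_1}\rangle<\infty$, where $|b|_1=\sum_i|b_i|$, and set $r=\tanh(\pi^2/4a)<1$. For $N\ge M$,*

$$|w_k-\omega_k(B_0)|\le\varepsilon_N\,\|W_k-\Pi_NW_k\|_2,\qquad\varepsilon_N^2=\frac1{P_0}-\Lambda_N^2,\tag{4.1}$$

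$$\varepsilon_N\le\frac{\langle e^{2a|b|_1}\rangle^{1/2}}{P_0}\sum_{m>N}\binom{m+s-1}{s-1}r^m.\tag{4.2}$$

*Hence, for every fixed $M$ and $n$, $\kappa_n^{[M,N]}-\kappa_n(B_0)=O(N^{s-1}r^N)$ as $N\to\infty$.*

Such an $a$ exists whenever $G_{\rm gce}$ is finite near the origin, so the theorem needs nothing beyond the setup.

*Proof.* The function $D_\infty-D_N$ is orthogonal to $\mathcal P_N$ and has norm $\varepsilon_N$. Thus

$$\omega_k(B_0)-w_k=\langle(D_\infty-D_N)(W_k-\Pi_NW_k)\rangle,$$

and the Cauchy–Schwarz inequality gives Eq. (4.1).

To bound $\varepsilon_N$, we construct a polynomial close to $\delta_{B,B_0}$. The function $\ell(y)=(4a/\pi)\arctan y$ maps the unit disk into the strip $|{\rm Re}\,\ell|<a$, with $\ell(0)=0$. Consequently

$$e^{\ell(y)x}=\sum_{j\ge0}R_j(x)\,y^j,$$

where $R_j$ is a polynomial of degree at most $j$. Cauchy's estimate gives $|R_j(x)|\le e^{a|x|}$ for real $x$.

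The value $\ell=i\phi$ corresponds to $y=i\tanh(\pi\phi/4a)$, so $|y|\le r$ for $|\phi|\le\pi$. Inserting the series into the Fourier representation of the Kronecker delta gives

$$\delta_{B,B_0}=\sum_{\mathbf j\in\mathbb N_0^s}\gamma_{\mathbf j}\prod_{i=1}^sR_{j_i}(b_i),\qquad|\gamma_{\mathbf j}|\le r^{|\mathbf j|}.\tag{4.3}$$

Truncation at $|\mathbf j|\le N$ yields an element of $\mathcal P_N$. Its pointwise error is at most $e^{a|b|_1}$ times the sum in Eq. (4.2). Since $D_N$ is the best approximation to $D_\infty$, Eq. (4.2) follows.

Finally, $W_k$ does not depend on $N$ and $L_n$ is a polynomial. Comparing Eqs. (2.6) and (2.8) proves the last statement. ∎

The only quantity in Eq. (4.1) not fixed by finitely many cumulants is $P_0$, and it can be bounded from them. Integrality gives $1-|b|^2\le0$ for $b\ne0$, so

$$P_0\ge\sup\big\{\langle(1-|b|^2)\,q^2\rangle:\ q\in\mathcal P_N,\ q(B_0)=1\big\}.\tag{4.4}$$

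The right side tends to $P_0$. To see this, insert the truncations of Eq. (4.3) with a slightly smaller $a$; they equal one at $B_0$. Equations (2.8), (4.1) and (4.4) thus enclose each canonical cumulant in intervals that are computable from finitely many GCE cumulants and shrink to the exact value.

### 4.2 Large systems

We now fix $n,M,N$ and let $V\to\infty$. Constants may depend on these orders but not on $V$. The following lemma shows that the mapping acts as a direct fit to the unknown function $\kappa_n(B)$, up to an error quadratic in the residuals.

**Lemma.** *Suppose that, for every finite $p$:*

1. *$\|q\|_p\le C_p\|q\|_2$ for all $q\in\mathcal P_N$;*
2. *$\|\kappa_k-q_k\|_p=O(\eta)$ for $k\le n$, with some $q_k\in\mathcal P_M$ and $\eta=O(1)$.*

*If $N=M$ or $\Lambda_N=O(1)$, then for every $q\in\mathcal P_N$*

$$\kappa_n^{[M,N]}=q(B_0)+\langle D_N(\kappa_n-q)\rangle+O(\Lambda_N\eta^2).\tag{4.5}$$

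*The middle term is at most $\Lambda_N\|\kappa_n-q\|_2$ in modulus.*

*Proof.* Condition 1 gives $\|\Pi_MF\|_p\le C_p\|F\|_2$. By Eq. (2.9),

$$e_k=(1-\Pi_M)(\kappa_k-q_k)-\Pi_MQ_k.$$

Induction on $k$ with Hölder's inequality yields $\|Q_k\|_p=O(\eta^2)$ and $\|e_k\|_p=O(\eta)$ for all finite $p$. Equation (2.7) then gives

$$c_n(B_0)+w_n=\langle D_N\kappa_n\rangle+\langle D_NQ_n\rangle,$$

and the last term is $O(\Lambda_N\eta^2)$. The difference $L_n-w_n$ vanishes for $N=M$. Otherwise it is at least quadratic in the $w_k$, which are $O(\eta)$. Finally, $\langle D_Nq\rangle=q(B_0)$. ∎

Condition 1 and $\Lambda_N=O(1)$ both hold if a rescaled charge $z=\sigma^{-1}b$ has bounded moments and the Gram matrix of its monomials has eigenvalues bounded below. All norms $\|q\|_p$ with $2\le p<\infty$ are then uniformly equivalent to the size of the coefficients of $q$ in $z$. It suffices that $z$ converge, with all moments, to any law with a density.

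To obtain condition 2 we use smoothness in the density $\rho=B/V$.

**(S)** For each $k$, $\kappa_k(B)=Vf_k(\rho)+r_k(B)$. The function $f_k$ may depend on $V$, but it and each of its derivatives are bounded uniformly in $V$. The quantities $r_k(B_0)$ and $\|r_k\|_p$, $p<\infty$, are smaller than any power of $1/V$.

### 4.3 Single phase

We make the single-phase setting precise in terms of $Z(t,\lambda)=\langle e^{tX+\lambda\cdot b}\rangle$.

**(A1)** On a fixed complex neighborhood of the origin, $Z$ exists, is nonzero and obeys $|\ln Z|\le CV$. Moreover $\langle b\rangle=0$ and $K\ge cV$ with $c>0$.

**(A2)** For each $\phi_0>0$ there is a $c'>0$ such that $|Z(t,\lambda+i\phi)|\le e^{-c'V}$ for all $\phi\in[-\pi,\pi]^s$ with $|\phi|\ge\phi_0$ and all complex $t,\lambda$ in a $V$-independent neighborhood of zero.

For example, both hold by continuity for $V$ independent identical cells with mean total charge $B_0$, provided the differences of the possible cell charges generate $\mathbb Z^s$. Appendix A proves that (A1) and (A2) imply (S).

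**Theorem 2.** *Under (A1) and (A2), for every $n$ and $1\le M\le N$,*

$$\kappa_n^{[M,N]}-\kappa_n(B_0)=O\big(V^{-\lfloor N/2\rfloor}+V^{1-M}\big).\tag{4.6}$$

*Proof.* By (A1), the cumulants of $z=b/\sqrt V$ beyond second order are $O(V^{-1/2})$. Its moments therefore agree to this accuracy with those of a centered, uniformly nondegenerate Gaussian. This gives condition 1 and $\Lambda_N=O(1)$.

Take for $q_k$ the degree-$M$ Taylor polynomial of $Vf_k$ at $B_0$. Then $\eta=V^{(1-M)/2}$, so the last term of Eq. (4.5) is $O(V^{1-M})$.

Take for $q$ the degree-$N$ Taylor polynomial of $Vf_n$. The middle term is $O(V^{(1-N)/2})$, which proves the claim for odd $N$.

For even $N$, we have $\kappa_n-q=V^{(1-N)/2}h(z)+O(V^{-N/2})$ in $L^2$, where $h$ is an odd polynomial with bounded coefficients. The Gaussian kernel $D_N$ is even in $z$, and the coefficients of the actual kernel differ from it by $O(V^{-1/2})$. Hence $\langle D_Nh\rangle=O(V^{-1/2})$, which supplies the missing factor. ∎

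The member $[1,1]$ thus has the $O(1)$ error of SAM-3.0, and $[2,2]$ has the $O(1/V)$ error of its NLO version. The member $[3,4]$ reaches $O(V^{-2})$, and $[L+1,2L]$ reaches $O(V^{-L})$. None of these exponents depends on $n$.

### 4.4 Critical point and phase coexistence

Multiplying the statistical weight by a function of $B$ leaves every $\kappa_k(B)$ unchanged. A mean-field attraction acts in this way. In models of van der Waals type, the canonical cumulants are therefore those of the repulsive reference system, and they stay smooth when $P(B)$ becomes critical or bimodal. The next theorem addresses this situation.

**Theorem 3.** *Assume (S).*

*(a) Let $\sigma^{-1}b$ converge with all moments to a law with a density, where $\sigma$ is a matrix of norm $V\delta$. If $V\delta^{M+1}=O(1)$, then*

$$\kappa_n^{[M,M]}-\kappa_n(B_0)=O(V\delta^{M+1}).$$

*At a mean-field critical point $\delta=V^{-1/4}$, and the error is $O(V^{(3-M)/4})$ for $M\ge3$.*

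*(b) Let $s=1$ and let $P$ be a mixture of two distributions with weights bounded below. Suppose that under the $j$th one, $(B-V\rho_j)/\sqrt V$ converges with all moments to a law with a density, for fixed $\rho_1<\rho_2$. Take $M=2m-1\ge3$.*

*If $B_0$ lies within $O(\sqrt V)$ of a peak, the error of $\kappa_n^{[M,M]}$ is $O(V^{(3-M)/4})$. If $B_0$ lies anywhere between the peaks, then*

$$\frac{|\kappa_n^{[M,M]}-\kappa_n(B_0)|}{V}\le\frac{\max_{[\rho_1,\rho_2]}|f_n^{(M+1)}|}{(M+1)!}\Big(\frac{\rho_2-\rho_1}2\Big)^{M+1}+O(V^{-1/2}).\tag{4.7}$$

*Proof.* For (a), use the lemma with the Taylor polynomials of $Vf_k$ at $B_0$ and $\eta=V\delta^{M+1}$.

For (b), condition 1 holds for each component, and hence for the mixture because the weights are bounded below. Let $q_k$ be the Hermite interpolant that matches $Vf_k$ and its first $m-1$ derivatives at $\rho_1$ and $\rho_2$. Then

$$Vf_k-q_k=V\,\frac{f_k^{(2m)}(\bar\rho)}{(2m)!}\,(\rho-\rho_1)^m(\rho-\rho_2)^m\tag{4.8}$$

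at some intermediate density $\bar\rho$. Condition 2 follows with $\eta=V^{1-m/2}=V^{(3-M)/4}$.

Near a peak, $\Lambda_M=O(1)$ and Eq. (4.8) is $O(\eta)$ at $B_0$. Equation (4.5) with $q=q_n$ gives the first claim.

For the second claim, equivalence of norms on each peak gives $|\partial_\rho^iq(\rho_j)|\le CV^{i/2}\|q\|_2$ for $q\in\mathcal P_M$. The values with $i<m$ determine $q$, so $\Lambda_M=O(V^{(m-1)/2})$. Therefore $\Lambda_M\eta=O(V^{1/2})$, and Eqs. (4.5) and (4.8) give Eq. (4.7). ∎

Suppose $f_n$ is analytic and uniformly bounded within a distance $R>(\rho_2-\rho_1)/2$ of the segment between the peaks. Cauchy's estimate then makes the first term of Eq. (4.7) decrease geometrically with $M$.

Some assumption of this kind is unavoidable. Add $Vg(\rho)$ to $X$, with $g$ smooth and supported strictly between the peaks. The canonical mean shifts by $Vg(B_0/V)$, while each joint GCE cumulant changes by less than any power of $1/V$. No fixed-order mapping whose sensitivity to its input grows only as a power of $V$ can distinguish the two cases. In particular, Eq. (4.7) should not be applied to the droplet regime of a short-range system.

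Theorem 3 leaves out merging peaks, peaks of very unequal weight, and non-classical critical points, where (S) is not expected to hold. The members with $M=0$ cover these cases, at slower rates.

**Theorem 4.** *(a) Assume (S) and $P_0\ge V^{-\gamma}$. Suppose that there are densities $\rho_1,\rho_2$, which may depend on $V$ and may coincide, with $\big\||\rho-\rho_1|\,|\rho-\rho_2|\big\|_p=O(V^{-\theta})$ for all finite $p$. Then, for $m\theta\ge\gamma/2$,*

$$\kappa_n^{[0,2m-1]}-\kappa_n(B_0)=O(V^{n+\gamma/2-m\theta}).$$

*(b) Let $s=1$, $z=b/\sigma$ and $\hat X=(X-\langle X\rangle)/\sigma_X$, with any scales $\sigma,\sigma_X>0$. Suppose that, with constants independent of $V$:*

- *$\langle e^{z^2}\rangle\le C$;*
- *$P(B)\ge c/\sigma$ for $|z|\le c$;*
- *$\langle\hat X^k|B\rangle=g_k(z)$, where $g_k$ is $\nu$ times continuously differentiable and $|g_k^{(j)}(z)|\le C(1+|z|)^\xi$ for $j\le\nu$ and $k\le n$.*

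*If $\xi\ge0$ and $\nu>\xi+2$, then for $N\ge\nu$, uniformly in $V$,*

$$|\kappa_n^{[0,N]}-\kappa_n(B_0)|\le C'\sigma_X^n\,N^{1+(\xi-\nu)/2}.$$

The proof is in Appendix B. The hypotheses of (b) express finite-size scaling and do not involve the values of the critical exponents.

The concentration hypothesis of (a) holds across the whole Landau phase diagram. Take $P(B)\propto e^{-V\varphi(\rho)}$ with $\varphi=\rho^4+\tau\rho^2-h\rho$, and let $\rho_1$ be a global minimum. Then

$$\varphi(\rho)-\varphi(\rho_1)=(\rho-\rho_1)^2\big[(\rho+\rho_1)^2+2\rho_1^2+\tau\big]\ge(\rho^2-\rho_1^2)^2,$$

because minimality forces $2\rho_1^2+\tau\ge0$. Thus $P(B)\le Ce^{-V(\rho^2-\rho_1^2)^2}$. One may take $\rho_2=-\rho_1$ and any $\theta<1/2$, uniformly for bounded $\tau$ and $h$.

## 5 Special cases and benchmarks

### 5.1 SAM-3.0 and its finite-size correction

The member $[1,1]$ is SAM-3.0, and so contains SAM-1.0 and SAM-2.0. For binomial acceptance of a conserved particle number, all $\kappa_k(B)$ are linear in $B$. Every member with $M\ge1$ is then exact.

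For the next member, take $s=1$ and $\langle b\rangle=0$. The quadratic orthogonal polynomial and its squared norm are

$$\pi_2=b^2-\frac{\kappa^B_3}{K}\,b-K,\qquad h_2=2K^2+\kappa^B_4-\frac{(\kappa_3^B)^2}K,$$

and $D_2=1-K\pi_2/h_2$. Put $\bar X=X-\langle X\rangle-\kappa^{XB}_{11}b/K$ and $u=\kappa(\bar X,b,b)$, where $\kappa(\cdot,\dots,\cdot)$ is a joint GCE cumulant. Equation (2.5) gives

$$\kappa_1^{[2,2]}=\langle X\rangle-\frac{Ku}{h_2},\qquad\kappa_2^{[2,2]}=\Big\langle D_2\Big(\bar X-\frac{u}{h_2}\pi_2\Big)^2\Big\rangle.\tag{5.1}$$

In a single phase, $\langle\bar X\pi_2^2\rangle=4Ku+O(V)$ and $\langle\pi_2^3\rangle=8K^3+O(V^2)$. Up to $O(1/V)$, Eq. (5.1) becomes

$$\kappa_1^{[2,2]}=\langle X\rangle-\frac u{2K},\qquad\kappa_2^{[2,2]}=\kappa(\bar X,\bar X)-\frac{\kappa(\bar X,\bar X,b,b)}{2K}+\frac{\kappa_3^B\,\kappa(\bar X,\bar X,b)+u^2}{2K^2}.$$

These agree with the NLO expressions in Appendix A of Ref. [10].

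### 5.2 Curie–Weiss lattice gas

Consider $V$ sites, each empty or singly occupied, with weight $\exp(2Jb^2/V)$ and $B_0=V/2$. The critical coupling is $J=1$. Let $X$ count the particles on $\alpha V$ of the sites, and set $\beta=1-\alpha$.

At fixed $B$ the distribution of $X$ is hypergeometric. Its $k$th factorial moment, and hence $\kappa_k(B)$, is a polynomial in $B$ of degree at most $k$. By Section 2.4, *$\kappa_n^{[M,M]}$ is exact for $M\ge n$ at every $V$ and $J$.* This includes $J>1$, where $B_0$ lies between the peaks.

For comparison we evaluate SAM-3.0, here outside the domain claimed for it in Ref. [10]. Since $\kappa_1=\alpha B$ and $\kappa_2=\alpha\beta(V^2/4-b^2)/(V-1)$, the residuals for $M=1$ are

$$e_1=0,\qquad e_2=-\frac{\alpha\beta}{V-1}(b^2-K).$$

Equation (2.9) then gives

$$\kappa_2^{[1,1]}=\Big(1-\frac{4K}{V^2}\Big)\kappa_2(B_0),\qquad\kappa_4^{[1,1]}=\langle\kappa_4(B)\rangle+3\,{\rm Var}(e_2).$$

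For $J>1$ the variance is too small by a factor tending to $1-m_0^2$, where $m_0$ is the spontaneous magnetization.

At $J=1$, the variable $x=2b/V^{3/4}$ has the limiting density $\propto e^{-x^4/12}$ [20]. Its moments converge as well, by Stirling's formula. In the limit,

$$\mu\equiv\langle x^2\rangle=\sqrt{12}\,\frac{\Gamma(3/4)}{\Gamma(1/4)}\simeq1.171,\qquad\langle x^4\rangle=3,\qquad\langle x^6\rangle=9\mu.$$

It follows that

$$\frac{\kappa_4^{[1,1]}}V\to-\frac{\alpha\beta(1-3\alpha\beta)}8+\frac3{16}\alpha^2\beta^2(3-\mu^2).\tag{5.2}$$

The first term is the exact limit. The second is an error of the same order in $V$.

The NLO term of Ref. [10] is $-\frac12$ times the logarithm of the reweighted charge variance. Its fourth derivative is $-\frac32[{\rm Var}_*(e_2)-{\rm Var}(e_2)]+o(V)$, where ${\rm Var}_*$ uses the extra weight $x^2$. This adds $-\frac3{32}\alpha^2\beta^2(6+\mu^2-9/\mu^2)$ to Eq. (5.2). For $\alpha=1/2$ the closed forms give:

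| Method | $\lim\kappa_4/V$ at $J=1$ |
|---|---|
| Exact | $-1/128\simeq-0.0078$ |
| SAM-3.0 | $+0.0113$ |
| SAM-3.0 with NLO | $+0.0066$ |
| Eq. (2.6) with $M\ge4$ | $-1/128$ |

### 5.3 Small gas of particles and antiparticles

Let $X_\pm$ be independent Poisson variables with mean $K/2$. Take $B=X_+-X_-$, $B_0=0$ and $X=X_++X_-$. The exact canonical mean is $KI_1(K)/I_0(K)$, with $I_0$ and $I_1$ modified Bessel functions. SAM-3.0 gives $K$. Its NLO version gives $K-\frac12$, which is negative for $K<\frac12$.

All even cumulants of $b$ equal $K$, and ${\rm cov}(X,F(b))=K\partial_K\langle F\rangle$. Solving the linear systems gives

$$\kappa_1^{[2,2]}=\frac{2K^2}{1+2K},\qquad\kappa_1^{[4,4]}=\frac{K^2(3+24K+8K^2)}{6+18K+28K^2+8K^3}.$$

For large $K$, the second expression is $K-\frac12-\frac1{8K}+O(K^{-2})$. It is correct one order beyond NLO, as Theorem 2 predicts. For small $K$ it behaves as $K^2/2$, which is the exact canonical suppression.

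Low members need not be better at every intermediate size. At $K=1$, $\kappa_1^{[4,4]}=7/12$, against the exact value $0.446$ and the NLO value $1/2$. Theorem 1 guarantees convergence there, faster than any geometric rate because $a$ is arbitrary.

## 6 Summary and outlook

We have embedded SAM-3.0 in the hierarchy (2.6), which is generated by the linear recursion (2.5) for any number of observables and charges. It converges to the exact canonical cumulants of every finite system, with computable error bounds. In a single phase it reaches any order in $1/V$ at a degree independent of the cumulant order. It also remains controlled at critical points and for bimodal charge distributions under the hypotheses of Theorems 3 and 4.

The results have the following limits:

- Convergence is proved for $N\to\infty$ at fixed $M$, not along the diagonal $M=N$.
- Outside a single phase, (S) and the scaling conditions of Theorem 4(b) are assumptions about the system. We have not established them for QCD.
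- Higher members need higher GCE cumulants, and we have not analyzed their statistical errors in a Monte Carlo sample.
- The recursion also applies to continuous quantities such as energy, but the error estimates are proved here only for integer charges.

In an event generator, Eq. (2.5) amounts to a sequence of least-squares fits over the GCE events. Comparing $[1,1]$ with a higher member would test the saddle point in analyses such as Ref. [11]. An extension to local charge conservation [21] remains open.

## Appendix A: Smoothness of the canonical cumulants in a single phase

We show that (A1) and (A2) imply (S). Put $g=V^{-1}\ln Z$. By (A1) and Cauchy's estimates, each derivative of $g$ is bounded near the origin uniformly in $V$, and $\nabla_\lambda^2g(0,0)\ge c$.

The equation $\nabla_\lambda g(t,\lambda)=v$ therefore has an analytic solution $\lambda_*(t,v)$ on a fixed complex neighborhood of the origin, with $\lambda_*(0,0)=0$. Define

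$$\psi(t,v)=g(t,\lambda_*)-\lambda_*\cdot v,\qquad E(\phi)=g(t,\lambda_*+i\phi)-g(t,\lambda_*)-i\phi\cdot v.$$

Choose $\phi_0$ and the neighborhood small enough that ${\rm Re}\,E\le-c|\phi|^2/4$ for $|\phi|\le\phi_0$. The function

$$I(t,v)=V^{s/2}\int_{|\phi|\le\phi_0}\frac{d^s\phi}{(2\pi)^s}\,e^{VE(\phi)}$$

is analytic. Rescaling $\phi$ by $V^{-1/2}$ gives, uniformly,

$$I=\det\big[2\pi\nabla^2_\lambda g(t,\lambda_*)\big]^{-1/2}+O(V^{-1/2}).$$

Thus $\ln I$ is analytic and bounded for large $V$.

Take $c'$ from (A2), and shrink the neighborhood so that $|g(t,\lambda_*)|\le c'/2$. When $Vv$ is an integer vector, periodicity allows the Fourier contour to be shifted through $\lambda_*$. Bounding the region $|\phi|>\phi_0$ by (A2) gives

$$\langle e^{tX}\delta_{b,Vv}\rangle=V^{-s/2}e^{V\psi}\,I\,\big[1+O(e^{-c'V/4})\big].$$

Take the logarithm and apply Cauchy's estimate in $t$. For $|b|/V$ below a fixed constant,

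$$\kappa_k(B)=V\,\partial_t^k\big[\psi+V^{-1}\ln I\big](0,b/V)+O(e^{-c'V/4}).$$

Multiplying the differentiated bracket by a smooth cutoff in $b/V$, equal to one near zero, defines $f_k$.

The region where the cutoff differs from one has exponentially small probability, by (A1) and Chernoff's bound. The conditional Jensen and Hölder inequalities give $\|\kappa_k\|_p\le C\|X\|_{kp}^k=O(V^k)$. By Hölder's inequality, that region contributes an exponentially small amount to $\|r_k\|_p$. This proves (S). ∎

## Appendix B: Uniform estimates

For $M=0$ the mapping forms cumulants from the moments $\langle D_NX^k\rangle$. It is covariant under shifts and rescalings of $X$, and $L_n$ is Lipschitz on bounded sets. It therefore suffices to bound the errors in the moments of $X/V$ for part (a), and of $\hat X$ for part (b).

**Proof of Theorem 4(a).** By (S), $F=\langle(X/V)^k|B\rangle$ equals a function $g(\rho)$ with uniformly bounded derivatives, up to a remainder smaller than any power of $1/V$ in $L^2$. Use the identity

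$$g(\rho)=g(\rho_1)+(\rho-\rho_1)\cdot\int_0^1\nabla g\big(\rho_1+y(\rho-\rho_1)\big)\,dy.$$

Apply it again to each component of the integral, now about $\rho_2$, and continue alternately for $2m$ steps in total. This produces $q\in\mathcal P_{2m-1}$ with

$$|g-q|\le C\,\big(|\rho-\rho_1|\,|\rho-\rho_2|\big)^m.$$

The constant does not depend on the separation of $\rho_1$ and $\rho_2$. For $N=2m-1$,

$$|(F-\Pi_NF)(B_0)|\le P_0^{-1/2}\|F-\Pi_NF\|_2\le P_0^{-1/2}\|F-q\|_2=O(V^{\gamma/2-m\theta}).$$

Restoring the factor $V^n$ proves the claim. ∎

**Proof of Theorem 4(b).** We use three classical facts [22] on the interval $[-R,R]$:

- *Markov:* $\max|q'|\le(N^2/R)\max|q|$ for $q$ of degree at most $N$.
- *Chebyshev:* for such $q$ and $|z|\ge R$, $|q(z)|\le(2|z|/R)^N\max|q|$.
- *Jackson:* for $N\ge\nu$, a $C^\nu$ function $g$ lies within $C_\nu(R/N)^\nu\max|g^{(\nu)}|$ of a polynomial of degree at most $N$.

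We first show that $\Lambda_N\le4N/c$. If $\sigma<4N^2/c$, this follows from Eq. (2.2) and $P_0\ge c/\sigma$. Otherwise, normalize $q\in\mathcal P_N$ to have maximum modulus one on $|z|\le c$. Markov's inequality gives $|q|\ge1/2$ on a subinterval of length $c/(2N^2)$, which contains at least $c\sigma/(4N^2)$ charge values. Hence $\|q\|_2^2\ge c^2/(16N^2)$, while $|q(B_0)|\le1$. This proves the bound.

Next take $R=4\sqrt N$. Jackson's theorem gives $q\in\mathcal P_N$ with $|g_k-q|\le CN^{(\xi-\nu)/2}$ on $[-R,R]$. Since $\langle z^{2N}\rangle\le N!\,\langle e^{z^2}\rangle\le CN^N$, Chebyshev's bound shows that the part of $q$ outside this interval has norm at most $CR^\xi2^{-N}$. The part of $g_k$ outside it has norm at most $Ce^{-R^2/4}$.

Therefore $\|g_k-q\|_2\le CN^{(\xi-\nu)/2}$, and

$$|g_k(0)-\langle D_Ng_k\rangle|\le|g_k(0)-q(B_0)|+\Lambda_N\|g_k-q\|_2\le CN^{1+(\xi-\nu)/2}.$$

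Restoring the factor $\sigma_X^n$ completes the proof. ∎

## References

[1] M. A. Stephanov, Phys. Rev. Lett. 102 (2009) 032301.

[2] STAR Collaboration, arXiv:2504.00817.

[3] J. L. Lebowitz, J. K. Percus and L. Verlet, Phys. Rev. 153 (1967) 250.

[4] A. Bzdak, V. Koch and V. Skokov, Phys. Rev. C 87 (2013) 014901.

[5] B. Friman and K. Redlich, arXiv:2205.07332.

[6] M. Hauer, V. V. Begun and M. I. Gorenstein, Eur. Phys. J. C 58 (2008) 83, arXiv:0706.3290.

[7] V. Vovchenko, O. Savchuk, R. V. Poberezhnyuk, M. I. Gorenstein and V. Koch, Phys. Lett. B 811 (2020) 135868.

[8] M. Barej and A. Bzdak, Phys. Rev. C 107 (2023) 034914.

[9] V. Vovchenko, Phys. Rev. C 105 (2022) 014903, arXiv:2106.13775.

[10] R. Poberezhniuk, V. A. Kuznietsov, G. Pihan and V. Vovchenko, JHEP 10 (2026) 080, arXiv:2607.01783.

[11] G. Pihan, R. Poberezhniuk, V. A. Kuznietsov and V. Vovchenko, arXiv:2608.10238.

[12] J. Guma De La Vega, R. Poberezhniuk and V. Vovchenko, arXiv:2612.08442.

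[13] H. J. Lipkin, Ann. Phys. 9 (1960) 272.

[14] A. Kamlah, Z. Phys. 216 (1968) 52.

[15] D. S. Kosov, M. F. Gelin and A. I. Vdovin, Phys. Rev. E 77 (2008) 021120, arXiv:0707.1357.

[16] M. S. S. Challa and J. H. Hetherington, Phys. Rev. Lett. 60 (1988) 77.

[17] M. Costeniuc, R. S. Ellis, H. Touchette and B. Turkington, Phys. Rev. E 73 (2006) 026105.

[18] J.-C. Deville and C.-E. Särndal, J. Am. Stat. Assoc. 87 (1992) 376.

[19] M. Fukasawa and K. Matsushita, arXiv:2010.08293.

[20] R. S. Ellis and C. M. Newman, Z. Wahrsch. Verw. Gebiete 44 (1978) 117.

[21] M. Ciacco, S. Kundu, V. A. Kuznietsov, M. Puccio and V. Vovchenko, arXiv:2605.30710.

[22] R. A. DeVore and G. G. Lorentz, *Constructive Approximation*, Springer (1993).
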